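\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\Wr}{\mathsf{w}}
\newcommand{\dip}{\upsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cc}{\mathrm{c}}
\newcommand{\sing}{\mathrm{s}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\begin{document}

\title[Absolutely continuous spectrum without trace formulas]{The absolutely continuous spectrum of generalized indefinite strings without trace formulas}
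\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Absolutely continuous spectrum, generalized indefinite strings, Riccati equation}
\subjclass[2020]{Primary 34L05, 34B07; Secondary 34L25, 37K15}

\begin{abstract}
We give a short proof of the theorems of Eckhardt, Kostenko and Kukuljan on the absolutely continuous spectrum of generalized indefinite strings and of the isospectral problem of the two-component Camassa--Holm system. Their trace formulas are replaced by an elementary bound for a Riccati equation and Cauchy's theorem on a half-disc. One argument covers both of their model cases.
\end{abstract}

\maketitle

\section{Introduction}

Generalized indefinite strings, introduced in \cite{EK16}, are spectral problems of the form
\begin{align}\label{eqString}
 -f'' = z\,\omega f + z^2\dip f,
\end{align}
where $\omega$ is a real distribution, locally in $H^{-1}$, and $\dip$ is a non-negative Borel measure. Eckhardt, Kostenko and Kukuljan \cite{EKK} proved that the absolutely continuous spectrum of two model strings survives square integrable perturbations. From this they deduced the following result on the isospectral problem of the two-component Camassa--Holm system \cite{CI}.

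\begin{theorem}\label{thmCH}
Let $u\in H^1(\R)$ be real-valued and let $\dip=\rho^2dt+\dip_\sing$ be the Lebesgue decomposition of a non-negative Borel measure on $\R$, where $\rho\geq0$. If $\rho-1\in L^2(\R)$ and $\dip_\sing$ is finite, then the spectral problem
\begin{align}\label{eqCH}
 -g''+\frac14 g & = z\,\omega g+z^2\dip g, & \omega & = u-u'',
\end{align}
has essential spectrum $(-\infty,-1/2]\cup[1/2,\infty)$. Its absolutely continuous spectrum is essentially supported on this set and has multiplicity two.
\end{theorem}

The purpose of this note is to give a simpler proof of Theorem~\ref{thmCH} and of the two theorems on strings in \cite{EKK}.

The original proof, like that in the earlier paper \cite{EK21}, rests on exact trace formulas for a transmission coefficient. They are derived, separately for each model, from a Nevanlinna factorization. This requires the Krein--de Branges formula for the exponential type, expansions at $z=0$ and, for the model with a spectral gap, an analysis of the zeros in the gap. Eckhardt and Kostenko \cite{EK24} later developed the trace formula method further and characterized the spectral measures of the strings with a gap completely.

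None of these tools is needed for the stability theorems. We work with a reflection coefficient $s$ that solves a Riccati equation. Since Weyl functions take values in a half-plane, $s$ is bounded a priori, so the nonlinear terms in its equation can be treated as a source term. On the real axis, the same equation shows that $\log(1-|s|^2)=2\re\Lambda$, where $\Lambda$ is an explicit integral of $s$ against the perturbation. Off the real axis, Young's inequality gives $|\Lambda(z)|\leq C/\im z$. Now multiply $\Lambda$ by the quadratic polynomial that vanishes at the ends of an interval, and move the integral over this interval to a semicircle. The result is the logarithmic estimate that the trace formulas were used to provide. The gap and the behavior at $z=0$ and $z=\infty$ do not enter this estimate. In exchange, we do not recover the trace formulas and Lieb--Thirring bounds of \cite{EKK}, or the converse results of \cite{EK24}.

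Several ingredients have a history. The passage from a logarithmic estimate for compactly supported perturbations to absolutely continuous spectrum is due to Deift and Killip \cite{DK}, and we use it as in \cite{EKK}. The idea of replacing a trace formula by a local estimate, based on a bound by a negative power of $\im z$ and a weight that vanishes at the ends of an interval, is due to Killip \cite{Ki}; see also Denisov \cite{De}. The Riccati equation for a reflection coefficient and the resulting identity for $\log(1-|s|^2)$ were used for the Helmholtz equation by Sylvester, Winebrenner and Gylys-Colwell \cite{SWG}. Our change of variables is that of \cite[Section~7]{EK21}, and it is pointed out in \cite{EK24} that the essential spectrum can be located by compactness.

Section~\ref{secPre} recalls the basic Weyl theory of strings, which is all that we quote apart from textbook results. The theorem on strings is stated in Section~\ref{secMain} and proved in Section~\ref{secProof}. Theorem~\ref{thmCH} is deduced from it in Section~\ref{secCH}.

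\section{Generalized indefinite strings}\label{secPre}

Only strings of infinite length will occur. We write $H^1_\cc[0,\infty)$ for the compactly supported functions in $H^1[0,\infty)$, which need not vanish at zero. A star denotes complex conjugation, $\C_+$ is the open upper half-plane, and Borel measures are finite on compact sets.

A \emph{string} $S=(\infty,\omega,\dip)$ consists of a non-negative Borel measure $\dip$ on $[0,\infty)$ and a distribution
\begin{align*}
 \omega(h)=-\int_0^\infty \Wr h'\,dx,\quad h\in H^1_\cc[0,\infty),
\end{align*}
where the \emph{normalized anti-derivative} $\Wr\in L^2_\loc[0,\infty)$ is real-valued. We write $\dip=\rho^2dx+\dip_\sing$ with $\rho\geq0$ and $\dip_\sing$ singular. A function $f\in H^1_\loc[0,\infty)$ solves \eqref{eqString} if there is a constant, denoted by $f'(0-)$, such that
\begin{align}\label{eqWeak}
 f'(0-)h(0)+\int_0^\infty f'h'\,dx = z\,\omega(fh)+z^2\int fh\,d\dip,\quad h\in H^1_\cc[0,\infty).
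\end{align}

Let $\dot H^1$ consist of all $f\in H^1_\loc[0,\infty)$ with $f'\in L^2[0,\infty)$. Its subspace $\dot H^1_0$ of functions vanishing at zero is a Hilbert space with norm $\|f'\|_2$, in which compactly supported functions are dense. The linear relation $\T_S$ in $\dot H^1_0\times L^2(\dip)$ consists of all pairs $(f,g)$ such that $f_2=g_1$ holds $\dip$-almost everywhere and
\begin{align}\label{eqRel}
 \int_0^\infty f_1'h'\,dx=\omega(g_1h)+\int g_2h\,d\dip
\end{align}
for all $h\in H^1_\cc[0,\infty)$ with $h(0)=0$. The following facts are \cite[Theorem~4.1, Lemma~4.2, Lemma~5.1 and Theorem~5.8]{EK16}.

\begin{proposition}\label{propWeyl}
The relation $\T_S$ is self-adjoint. For non-real $z$, equation \eqref{eqString} has a non-trivial solution $\psi$ in $\dot H^1\cap L^2(\dip)$, unique up to a factor. The Weyl--Titchmarsh function
\begin{align*}
 m(z)=\frac{\psi'(0-)}{z\psi(0)}
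\end{align*}
is a Herglotz--Nevanlinna function. If $\mu$ is the measure in its integral representation, then the operator part of $\T_S$ is unitarily equivalent to multiplication by the independent variable in $L^2(\R;\mu)$.
\end{proposition}

Spectral notions for $S$ refer to $\T_S$. In particular, the absolutely continuous spectrum is \emph{essentially supported} on $\Sigma$ if the absolutely continuous part of $\mu$ is equivalent to Lebesgue measure on $\Sigma$.

We use two standard properties of Herglotz--Nevanlinna functions. If $m$ extends continuously from $\C_+$ to an open interval, then $d\mu=\pi^{-1}\im m\,d\lambda$ there. If $m_n\to m$ locally uniformly in $\C_+$, then $\mu_n\to\mu$ vaguely, and hence
\begin{align}\label{eqUsc}
 \mu(\Omega)\geq\limsup_{n\to\infty}\mu_n(\Omega)\quad\text{for every compact }\Omega\subset\R.
\end{align}

\section{Absolutely continuous spectrum}\label{secMain}

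The two models of \cite{EKK} belong to one family.

\begin{example}\label{exModel}
For $\alpha\geq0$, consider the string with $\omega=0$ and $\dip=(1+2\alpha x)^{-2}dx$. Using the principal square root, define analytic functions on $\C\setminus[-\alpha,\alpha]$ by
\begin{align*}
 k(z) & =z\sqrt{1-\alpha^2/z^2}, & m_\pm(z) & =\frac{\alpha\pm\I k(z)}{z}.
\end{align*}
For $z\in\C_+$, the solution $\psi$ is $(1+2\alpha x)^{(\alpha+\I k)/(2\alpha)}$, to be read as $\E^{\I zx}$ if $\alpha=0$. Thus $m=m_+$ on $\C_+$, and the spectrum is $\{\lambda\in\R:|\lambda|\geq\alpha\}$.
\end{example}

We will need the inequalities
\begin{align}\label{eqk}
 \im m_+>0>\im m_- \ \text{ on } \C\setminus[-\alpha,\alpha],\qquad \im k(z)\geq\im z\ \text{ on } \C_+.
\end{align}
Indeed, $m_\pm$ are the roots of $\zeta+\zeta^{-1}=2\alpha/z$. They are therefore never real for $z\notin[-\alpha,\alpha]$, and they tend to $\pm\I$ at infinity. Moreover,
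\begin{align*}
 2(\im k)^2=|z^2-\alpha^2|+\alpha^2-\re z^2\geq|z|^2-\re z^2=2(\im z)^2,
\end{align*}
and $\im k$ is positive on the positive imaginary axis.

\begin{theorem}\label{thmMain}
Let $S=(\infty,\omega,\dip)$ be a string such that
\begin{align}\label{eqCond}
 \int_0^\infty\biggl(|\Wr-c|^2+\Bigl|\rho-\frac{\eta}{1+2\alpha x}\Bigr|^2\biggr)(1+2\alpha x)\,dx+\int(1+2\alpha x)\,d\dip_\sing<\infty
\end{align}
for some $c\in\R$, $\alpha\geq0$ and $\eta>0$. Then the essential spectrum of $S$ equals $\{\lambda\in\R:|\lambda|\geq\alpha/\eta\}$, and the absolutely continuous spectrum of $S$ is essentially supported on this set.
\end{theorem}

For $\alpha=0$ this is \cite[Theorem~3.1]{EKK}. For $\alpha>0$ it is \cite[Theorem~3.2]{EKK}. The weight there is $x$ instead of $1+2\alpha x$, which gives the same condition because $\Wr$ and $\rho$ are locally square integrable and $\dip_\sing$ is locally finite.

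\section{Proof of Theorem~\ref{thmMain}}\label{secProof}

Fix $\alpha\geq0$ and put $\Sigma=\{\lambda\in\R:|\lambda|\geq\alpha\}$. We first change variables so that the model has constant coefficients. Define $t\geq0$ by $x=\int_0^t\E^{2\alpha\tau}d\tau$, so that $1+2\alpha x=\E^{2\alpha t}$. Let $\nu$ be the image of the measure $(1+2\alpha x)\,d\dip$ under $x\mapsto t$, and set
\begin{align*}
 w(t) & =(1+2\alpha x)\Wr(x), & r(t) & =(1+2\alpha x)\rho(x).
\end{align*}
Then $\nu=r^2dt+\nu_\sing$ with $\nu_\sing$ singular. Every pair $(w,\nu)$ of a real function in $L^2_\loc[0,\infty)$ and a non-negative Borel measure comes from exactly one string. For $c=0$ and $\eta=1$, the left-hand side of \eqref{eqCond} becomes
\begin{align*}
 E(S)=\|w\|_2^2+\|r-1\|_2^2+\nu_\sing([0,\infty)).
\end{align*}

Put $(Ug)(x)=\E^{\alpha t}g(t)$ and $Dg=g'+\alpha g$. Substitution gives
\begin{align}\label{eqU}
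\begin{split}
 \int_0^\infty(Ug)'(Uh)'\,dx & =\int_0^\infty Dg\,Dh\,dt,\qquad \int Ug\,Uh\,d\dip=\int gh\,d\nu,\\
 \omega(Ug\,Uh) & =-\int_0^\infty w\bigl((gh)'+2\alpha gh\bigr)dt
\end{split}
\end{align}
for $g\in H^1_\loc[0,\infty)$ and $h\in H^1_\cc[0,\infty)$. The first two identities also hold with $h=g^\ast$. By \eqref{eqWeak}, the function $f=Ug$ solves \eqref{eqString} with $f'(0-)=\Delta$ if and only if $\fa_z(g,h)=-\Delta h(0)$ for all $h\in H^1_\cc[0,\infty)$, where
\begin{align*}
 \fa_z(g,h)=\int_0^\infty \bigl(Dg\,Dh+zw(h\,Dg+g\,Dh)\bigr)dt-z^2\int gh\,d\nu.
\end{align*}

Let $\cX=H^1[0,\infty)$. Its dual $\cX'$ contains $L^2[0,\infty)$ and all finite measures. If $E(S)<\infty$, then it also contains $\nu-dt$, since $r^2-1=2(r-1)+(r-1)^2$. In this case $U$ maps $\cX$ into $\dot H^1\cap L^2(\dip)$. The first lemma controls the essential spectrum and justifies approximation.

\begin{lemma}\label{lemFred}
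If $E(S)<\infty$, then $m$ extends meromorphically to $\C\setminus\Sigma$. If, in addition, $S_n$ are strings with $E(S_n)<\infty$ such that $w_n\to w$ in $L^2$ and $\nu_n-\nu\to0$ in $\cX'$, then $m_n\to m$ locally uniformly in $\C_+$.
\end{lemma}

\begin{proof}
Define $P(z)\colon\cX\to\cX'$ by $P(z)g=\fa_z(g,\cdot\,)$. We have
\begin{align*}
 \fa_z(g,h)=\int_0^\infty\bigl(g'h'-(z^2-\alpha^2)gh\bigr)dt+\chi_z(gh),
\end{align*}
where $\chi_z\in\cX'$ is given by
\begin{align*}
 \chi_z(h)=-\alpha h(0)+z\int_0^\infty w(h'+2\alpha h)\,dt-z^2\int h\,(d\nu-dt).
\end{align*}
The first term in $\fa_z$ defines an invertible operator for $z\notin\Sigma$, because the Neumann Laplacian has spectrum $[0,\infty)$. The second term defines a compact operator. Indeed, $\cX$ is an algebra, so multiplication by $\chi\in\cX'$ maps $\cX$ to $\cX'$ with norm at most $C\|\chi\|_{\cX'}$. It is compact if $\chi$ is a continuous function with compact support, and such functions are dense in $\cX'$.

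For non-real $z$, the identity
\begin{align*}
 \im\frac{\fa_z(g,g^\ast)}{z}=-\im z\,\biggl(\frac{\|Dg\|_2^2}{|z|^2}+\int|g|^2d\nu\biggr)
\end{align*}
shows that $P(z)$ is injective, since $Dg=0$ means $g=g(0)\E^{-\alpha t}$, and $\nu\neq0$. Hence $P(z)$ is invertible for non-real $z$. By the analytic Fredholm theorem \cite[Theorem~VI.14]{RS}, the inverse is meromorphic on $\C\setminus\Sigma$.

Let $g_z=P(z)^{-1}\delta_0$, where $\delta_0(h)=h(0)$. Then $\psi=Ug_z$ is a solution in $\dot H^1\cap L^2(\dip)$ with $\psi'(0-)=-1$, so that
\begin{align*}
 m(z)=-\frac{1}{z\,g_z(0)}.
\end{align*}
This proves the first claim. The second follows from the same formula, because $P_n(z)\to P(z)$ in norm, locally uniformly in $z$.
\end{proof}

We now turn to the main estimate. Let $\cF$ be the class of strings for which $\nu_\sing=0$ and, for some $R>0$, one has $w=0$ and $r=1$ on $[R,\infty)$. Fix an interval $I=[\lambda_1,\lambda_2]$ disjoint from $[-\alpha,\alpha]$, and let $K$ be the closed upper half-disc with diameter $I$. Fix also $E_0>0$ and a string $S\in\cF$ with $E(S)\leq E_0$. From now on, $C$ denotes positive constants that depend only on $\alpha$, $I$ and $E_0$. In particular, they do not depend on $R$.

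Let $(g,\gamma)$ be the solution of the linear system
\begin{align}\label{eqSys}
 g' & =z(\gamma-wg)-\alpha g, & \gamma' & =zw(\gamma-wg)+\alpha\gamma-zr^2g
\end{align}
that equals $\E^{\I kt}(1,m_+)$ for $t\geq R$. The coefficients are locally integrable, so this solution is jointly continuous in $(z,t)$ and analytic in $z\in\C\setminus[-\alpha,\alpha]$. An integration by parts gives $\fa_z(g,h)=-z\gamma(0)h(0)$ for $h\in H^1_\cc[0,\infty)$. For $z\in\C_+$ we have $g\in\cX$ by \eqref{eqk}, and therefore $m(z)=\gamma(0)/g(0)$.

It follows from \eqref{eqSys} that
\begin{align*}
 \bigl(\im\gamma g^\ast\bigr)'=-\im z\,\bigl(|\gamma-wg|^2+r^2|g|^2\bigr).
\end{align*}
For $z\in K$, the function $\im\gamma g^\ast$ is thus non-increasing in $t$. It is positive for $t\geq R$, hence everywhere. So $g$ has no zeros, and $M=\gamma/g$ takes values in $\C_+$. We define the \emph{reflection coefficient} by
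\begin{align*}
 s(z,t)=\frac{M(z,t)-m_+(z)}{M(z,t)-m_-(z)},\quad z\in K,\ t\geq0.
\end{align*}
It vanishes for $t\geq R$. Since $\im M>0>\im m_-$ and $K$ is compact, we obtain the a priori bound
\begin{align}\label{eqBound}
 |1-s|=\frac{|m_+-m_-|}{|M-m_-|}\leq\frac{|m_+-m_-|}{|\im m_-|}\leq C.
\end{align}

By \eqref{eqSys}, the function $M$ satisfies
\begin{align*}
 M' & =2\alpha M-z\bigl((M-w)^2+r^2\bigr)\\
 & =-z(M-m_+)(M-m_-)+z\bigl(2wM-(w^2+r^2-1)\bigr).
\end{align*}
We insert this into $s'=2\I kz^{-1}(M-m_-)^{-2}M'$ and use the identities
\begin{align}\label{eqMs}
 \frac{1}{M-m_-} & =\frac{z(1-s)}{2\I k}, & zM & =\alpha+\I k\,\frac{1+s}{1-s}.
\end{align}
The result is the Riccati equation
\begin{align}\label{eqRic}
 s'=-2\I ks+p(1-s^2)+\I q(1-s)^2,
\end{align}
with the coefficients
\begin{align*}
 p & =zw, & q & =\frac{z^2(w^2+r^2-1)-2\alpha zw}{2k}.
\end{align*}
Finally, we set
\begin{align*}
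 \Lambda(z)=\int_0^R(p-\I q)\,s\,dt,\quad z\in K.
\end{align*}
This function is continuous on $K$ and analytic in its interior.

\begin{lemma}\label{lemLambda}
For $\lambda\in I$, we have $|s(\lambda,0)|<1$ and
\begin{align}\label{eqReal}
 \log\bigl(1-|s(\lambda,0)|^2\bigr)=2\re\Lambda(\lambda).
\end{align}
For $z\in K\setminus I$, we have
\begin{align}\label{eqComplex}
 |\Lambda(z)|\leq\frac{C}{\im z}.
\end{align}
\end{lemma}

\begin{proof}
For $z=\lambda\in I$, the quantities $k$, $p$ and $q$ are real, and $|s|<1$ because $m_-=m_+^\ast$. Equation \eqref{eqRic} then gives
\begin{align*}
 \bigl(|s|^2\bigr)'=2\re(s^\ast s')=2\bigl(1-|s|^2\bigr)\re\bigl((p-\I q)s\bigr).
\end{align*}
Dividing by $1-|s|^2$ and integrating over $[0,R]$ yields \eqref{eqReal}.

Now let $y=\im z>0$ and $a=|w|+|r-1|$. Then $\|a\|_2^2\leq2E_0$ and $|p|+|q|\leq C(a+a^2)$. By \eqref{eqBound}, the last two terms in \eqref{eqRic} are also bounded by $C(a+a^2)$. Since $s$ vanishes at $R$ and $\im k\geq y$, variation of constants gives
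\begin{align*}
 |s(z,t)|\leq C\int_t^\infty\E^{-2y(\tau-t)}\bigl(a(\tau)+a(\tau)^2\bigr)d\tau.
\end{align*}
Young's inequality, together with the boundedness of $y$ on $K$, implies
\begin{align*}
 \|s(z,\cdot\,)\|_2\leq C\biggl(\frac{\|a\|_2}{2y}+\frac{\|a^2\|_1}{2\sqrt y}\biggr)\leq\frac Cy.
\end{align*}
Hence $|\Lambda(z)|\leq C\bigl(\|a\|_2\|s\|_2+\|a^2\|_1\|s\|_\infty\bigr)\leq C/y$.
\end{proof}

These two facts take the place of the trace formulas.

\begin{corollary}\label{corMass}
For every compact $\Omega\subset(\lambda_1,\lambda_2)$ of positive Lebesgue measure there is an $\varepsilon>0$, depending only on $\alpha$, $I$, $E_0$ and $\Omega$, such that $\mu(\Omega)\geq\varepsilon$.
\end{corollary}

\begin{proof}
Let $\varphi(z)=(z-\lambda_1)(\lambda_2-z)$. On the semicircle $\Gamma$ that bounds $K$, we have $|\varphi(z)|=(\lambda_2-\lambda_1)\im z$. So $|\varphi\Lambda|\leq C$ on $\Gamma$ by \eqref{eqComplex}. Now \eqref{eqReal} and Cauchy's theorem give
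\begin{align}\label{eqLog}
 \int_I\varphi(\lambda)\log\frac{1}{1-|s(\lambda,0)|^2}\,d\lambda
 =-2\re\int_I\varphi\Lambda\,d\lambda\leq2\biggl|\int_\Gamma\varphi\Lambda\,dz\biggr|\leq C.
\end{align}
The function $M(\,\cdot\,,0)$ extends $m$ continuously to $I$. By \eqref{eqMs}, the measure $\mu$ therefore has the density
\begin{align*}
 \frac1\pi\im M(\lambda,0)=\frac{k(\lambda)}{\pi\lambda}\,\frac{1-|s(\lambda,0)|^2}{|1-s(\lambda,0)|^2}\geq\frac{1-|s(\lambda,0)|^2}{C}
\end{align*}
on $(\lambda_1,\lambda_2)$. The integrand on the left of \eqref{eqLog} is non-negative, and $\delta=\min_\Omega\varphi$ is positive. Thus Jensen's inequality yields
\begin{align*}
 \mu(\Omega)\geq\frac{|\Omega|}{C}\exp\biggl(\frac{1}{|\Omega|}\int_\Omega\log\bigl(1-|s(\lambda,0)|^2\bigr)d\lambda\biggr)\geq\frac{|\Omega|}{C}\exp\biggl(-\frac{C}{\delta|\Omega|}\biggr),
\end{align*}
which is the claim.
\end{proof}

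It remains to pass to the limit.

\begin{proof}[Proof of Theorem~\ref{thmMain}]
Suppose first that $c=0$ and $\eta=1$, so that $E(S)<\infty$. By Lemma~\ref{lemFred}, the support of $\mu$ is discrete in $(-\alpha,\alpha)$. Hence the essential spectrum is contained in $\Sigma$, and the absolutely continuous part of $\mu$ vanishes outside $\Sigma$.

Let $\sigma_n$ be the step function that equals $n\,\nu_\sing(J)$ on each of the intervals $J=[j/n,(j+1)/n)$, $j=0,1,\dots$. Define $S_n\in\cF$ by $\nu_n=r_n^2dt$ and
\begin{align*}
 (w_n,r_n)=\begin{cases}\bigl(w,\sqrt{r^2+\sigma_n}\,\bigr) & \text{on }[0,n),\\ (0,1) & \text{on }[n,\infty).\end{cases}
\end{align*}
Since $|r_n-1|\leq|r-1|+\sqrt{\sigma_n}$, we have $E(S_n)\leq2E(S)$. Clearly $w_n\to w$ in $L^2$. A function $h\in\cX$ oscillates by at most $n^{-1/2}\|h'\|_2$ on each $J$, so
\begin{align*}
 \biggl|\int h\,(d\nu_n-d\nu)\biggr|\leq\int_n^\infty|h||r^2-1|\,dt+\|h\|_\infty\,\nu_\sing([n,\infty))+\frac{\|h'\|_2}{\sqrt n}\,\nu_\sing([0,n)).
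\end{align*}
As $r^2-1\in L^2+L^1$, this shows that $\nu_n-\nu\to0$ in $\cX'$. By Lemma~\ref{lemFred}, we conclude that $m_n\to m$ locally uniformly in $\C_+$.

Let $A\subseteq\Sigma$ be a Borel set of positive Lebesgue measure. It contains a compact set $\Omega$ of positive measure that lies in the interior of an interval $I$ as above. Corollary~\ref{corMass} and \eqref{eqUsc} give
\begin{align*}
 \mu(A)\geq\mu(\Omega)\geq\limsup_{n\to\infty}\mu_n(\Omega)\geq\varepsilon>0.
\end{align*}
We may first remove from $A$ a Lebesgue null set that carries the singular part of $\mu$. Therefore the absolutely continuous part of $\mu$ is equivalent to Lebesgue measure on $\Sigma$. In particular, the essential spectrum is all of $\Sigma$.

For general $c$ and $\eta$, apply this to the string $\tilde S$ with $\tilde\Wr=(\Wr-c)/\eta$ and $\tilde\dip=\dip/\eta^2$, for which $E(\tilde S)<\infty$. By \eqref{eqWeak}, we have $m(z)=\eta\,\tilde m(\eta z)+c$, and the theorem follows.
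\end{proof}

\section{The conservative Camassa--Holm flow}\label{secCH}

Let $u$ and $\dip$ be as in Theorem~\ref{thmCH}, so that $\omega(h)=\int_\R(uh+u'h')\,dt$. As in \cite{EK17}, we realize \eqref{eqCH} in the Hilbert space
\begin{align*}
 \cH & =H^1(\R)\times L^2(\R;\dip), & \|f\|^2 & =\int_\R\Bigl(|f_1'|^2+\frac14|f_1|^2\Bigr)dt+\int|f_2|^2d\dip.
\end{align*}
The realization $\T$ consists of all pairs $(f,g)\in\cH\times\cH$ with
\begin{align*}
 -f_1''+\frac14f_1 & =\omega g_1+\dip g_2, & \dip f_2 & =\dip g_1.
\end{align*}
Both $\omega$ and $\dip-dt$ are bounded functionals on $H^1(\R)$. Hence
\begin{align}\label{eqB}
 \langle Bg,h\rangle=\omega(g_1h_1^\ast)+\int(g_2h_1^\ast+g_1h_2^\ast)\,d\dip
\end{align}
defines a bounded self-adjoint operator $B$ in $\cH$, and $(f,g)\in\T$ just means that $f=Bg$. Thus $\T=B^{-1}$ is a self-adjoint relation, whose operator part is the inverse of the restriction of $B$ to $(\ker B)^\perp$.

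We have the orthogonal decomposition $\cH=\cH_-\oplus\cH_0\oplus\cH_+$, where $\cH_0$ is spanned by $(\E^{-|t|/2},0)$ and
\begin{align*}
 \cH_- & =H^1_0(-\infty,0)\times L^2((-\infty,0);\dip), & \cH_+ & =H^1_0(0,\infty)\times L^2([0,\infty);\dip).
\end{align*}
Let $B_\pm$ be the compression of $B$ to $\cH_\pm$. The next lemma is the half-line version of Theorem~\ref{thmCH}; compare \cite[Theorem~6.2]{EKK}.

\begin{lemma}\label{lemHalf}
Each of the operators $B_\pm$ has essential spectrum $[-2,2]$, and its absolutely continuous part is unitarily equivalent to multiplication by the independent variable in $L^2[-2,2]$.
\end{lemma}

\begin{proof}
Take $\alpha=1/2$ in Section~\ref{secProof}. Let $S$ be the string for which $w=-(u+u')$ and $\nu$ is the restriction of $\dip$ to $[0,\infty)$. Then $E(S)<\infty$. For $g,h\in H^1_0(0,\infty)$, we have
\begin{align*}
 \int_0^\infty Dg\,Dh\,dt & =\int_0^\infty\Bigl(g'h'+\frac14gh\Bigr)dt, & -\int_0^\infty w\bigl((gh)'+gh\bigr)dt & =\omega(gh),
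\end{align*}
because $(gh)'$ and $(ugh)'$ integrate to zero. By \eqref{eqU}, applying $U$ to both components maps $\cH_+$ isometrically into the Hilbert space of $S$. This map is onto, since its range contains all compactly supported elements. Comparing \eqref{eqRel} with \eqref{eqB} by means of \eqref{eqU}, we see that it carries $B_+^{-1}$ to $\T_S$.

By Proposition~\ref{propWeyl}, the restriction of $B_+$ to $(\ker B_+)^\perp$ is therefore unitarily equivalent to multiplication by $1/\lambda$ in $L^2(\R;\mu)$. The claim for $B_+$ now follows from Theorem~\ref{thmMain}. The claim for $B_-$ follows by the reflection $t\mapsto-t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmCH}]
The form \eqref{eqB} vanishes for $g\in\cH_-$ and $h\in\cH_+$. Hence $B$ differs from $B_-\oplus0\oplus B_+$ by an operator of rank at most two. Such a perturbation preserves the essential spectrum (Weyl's theorem) and the absolutely continuous part up to unitary equivalence (the Kato--Rosenblum theorem); see \cite[Theorems~IV.5.35 and~X.4.4]{Ka}. By Lemma~\ref{lemHalf}, the essential spectrum of $B$ is $[-2,2]$, and its absolutely continuous part is unitarily equivalent to multiplication by the independent variable in $L^2([-2,2];\C^2)$. Passing to $\T=B^{-1}$ proves the theorem.
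\end{proof}

\end{document}
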